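\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\begin{document}

\title{Lower bound for the number of resonances of the Schr\"{o}dinger operator with an even potential of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scattering resonances of the Schr\"{o}dinger operator with a bounded, real valued, compactly supported potential are studied in odd dimensions $d\geq 3$. It is proved that every nonzero even potential has at least $cr^{d-1}$ purely imaginary resonances of modulus at most $r$, for all large $r$. No condition of sign, smoothness or genericity is imposed. Thus, for even potentials, the sign condition is removed from the lower bound which goes back to the 1969 paper of P.D. Lax and R.S. Phillips. The bound for potentials of one sign is recovered as a corollary.
\end{abstract}

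\textbf{AMS classification codes:} 35P25, 35B34, 81U05.

\section{Introduction}

This paper is concerned with an old question of scattering theory: how many resonances must a nonzero real valued potential with compact support have? Let the dimension $d\geq 3$ be odd, and let $N(r)$ be the number of resonances of modulus at most $r$. Zworski \cite{Z2} proved that $N(r)\leq Cr^{d}$ for large $r$. It is conjectured that a lower bound of the same order always holds, see his survey \cite{Z3}. However, even a bound $N(r)\geq r^{1+\varepsilon }$ has not been available for general potentials which change sign. Our main result is the estimate $N(r)\geq cr^{d-1}$ for every potential which is symmetric with respect to a point. The resonances which we find are purely imaginary. Such resonances are called antibound states, and they describe waves which decay without oscillating. As far as we know, no superlinear lower bound was known for this class of potentials, even for its smooth members. We do not prove the full conjecture: our exponent is $d-1$ rather than $d$, and the symmetry is needed in the proof.

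The known results which hold for every potential are based on trace formulae. For smooth potentials, the existence of infinitely many resonances is due to Melrose \cite{M} for $d=3$ and to S\'{a} Barreto and Zworski \cite{SZ} for all odd $d$. Following the work of Christiansen \cite{C1}, S\'{a} Barreto \cite{S} proved that $\limsup_{r\rightarrow \infty }N(r)/r>0$ for such potentials. Smith and Zworski \cite{SmZ} showed that a bounded potential has at least one resonance, and that it has infinitely many if it belongs to $H^{(d-3)/2}$. The growth of order $d$ is known for certain radial potentials \cite{Z1} and for generic ones, see Christiansen and Hislop \cite{CH} and Dinh and Vu \cite{DV}. Results about generic potentials do not apply to a potential given in advance.

The closest earlier results are those of Lax and Phillips \cite{LP} and Vasy \cite{V}. They give $cr^{d-1}$ antibound states when the potential has one sign and is bounded away from zero on a ball. We take from \cite{LP} the idea of counting antibound states as zeros of eigenvalues of the scattering matrix on the imaginary axis. In those papers the eigenvalues are estimated by a monotone comparison with a ball, and this is impossible if the sign changes. We start instead from real high frequencies, where the X-ray transform of the potential forces many eigenvalues to be not too small. By means of subharmonic functions we deduce that many singular values are exponentially large on the imaginary axis. Finally, the scattering amplitude grows slowly near the forward direction, and this forces a fixed proportion of negative eigenvalues.

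Section 2 contains the statement of the problem and of the theorem. The theorem is proved in section 3, on the basis of a lemma about singular values. That lemma is proved in section 4.

\section{The Main Result}

Let $d\geq 3$ be odd, let $R>0$ and let $B=\{|x|<R\}\subset \mathbb{R}^{d}$. We consider real valued potentials $V$ such that
\begin{equation}
V\in L^{\infty }(\mathbb{R}^{d}),\quad \Vert V\Vert _{\infty }>0,\quad V(x)=0\text{ for }x\notin B,  \label{2.1}
\end{equation}
\begin{equation}
V(-x)=V(x).  \label{2.2}
\end{equation}
Let $R_{0}(k)=(-\Delta -k^{2})^{-1}$ for $\operatorname{Im}k>0$. As an operator from $L_{comp}^{2}$ to $L_{loc}^{2}$, it extends to an entire function of $k$. The operator $(-\Delta +V-k^{2})^{-1}$ extends to a meromorphic function, whose poles are the resonances. In $N(r)$ they are counted with multiplicities.

For $\kappa >0$ let $m(\kappa )$ be the dimension of the space of solutions $u\in L_{loc}^{2}(\mathbb{R}^{d})$ of the equation
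\begin{equation}
u+R_{0}(-i\kappa )Vu=0.  \label{2.3}
\end{equation}
These are the outgoing solutions of $(-\Delta +V-k^{2})u=0$ at $k=-i\kappa $. If $m(\kappa )>0$, then $-i\kappa $ is a resonance of multiplicity at least $m(\kappa )$, see sections 3.2 and 4.2 of the book of Dyatlov and Zworski \cite{DZ}. Hence, the number of antibound states
\begin{equation*}
N_{a}(r)=\sum_{0<\kappa \leq r}m(\kappa )
\end{equation*}
does not exceed $N(r)$.

\textbf{Problem}. \emph{Estimate the functions $N_{a}(r)$ and $N(r)$ from below without any assumption about the sign of the potential $V$.}

\textbf{Remark 1}. Both functions are invariant under translations of $V$, so the center of symmetry in (\ref{2.2}) can be any point. The assumption that $V$ is real cannot be dropped: the complex valued potentials without resonances constructed by Christiansen \cite{C2} include even ones.

\textbf{Theorem 1}. \emph{Let the real valued potential $V$ satisfy (\ref{2.1}) and (\ref{2.2}). Then there exist numbers $c>0$ and $r_{0}>0$, depending on $V$, such that}
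\begin{equation}
N(r)\geq N_{a}(r)\geq cr^{d-1},\quad \forall r\geq r_{0}.  \label{2.4}
\end{equation}

\textbf{Corollary 1}. \emph{Estimate (\ref{2.4}) is also valid if condition (\ref{2.2}) is replaced with either of the conditions $V\geq 0$, $V\leq 0$.}

\textbf{Remark 2}. In particular, a nonzero even bounded real potential with compact support has infinitely many resonances in every odd dimension $d\geq 3$, without the Sobolev regularity required in \cite{SmZ}. In Corollary 1 the potential need not be bounded away from zero on any ball.

\section{Proof of Theorem 1}

In subsection 3.1 we introduce the scattering matrix and state Lemma 1, which is the analytic core of the paper and does not use (\ref{2.2}). In subsection 3.2 we obtain two auxiliary facts, which convert large singular values into negative eigenvalues. The proof is completed in subsection 3.3. Below $C$ stands for various positive constants which do not depend on $k$, $\kappa $ and $r$. The singular values of a compact operator $K$ are $s_{1}(K)\geq s_{2}(K)\geq \dots $

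\subsection{The scattering matrix}

Let $G(k)$ be the operator in $L^{2}(B)$ which maps $f$ to the restriction of $R_{0}(k)f$ to $B$. Define $E(k):L^{2}(\mathbb{S}^{d-1})\rightarrow L^{2}(B)$ by
\begin{equation*}
(E(k)g)(x)=\int_{\mathbb{S}^{d-1}}e^{ik\omega \cdot x}g(\omega )d\omega .
\end{equation*}
The operator $E(\bar{k})^{\ast }$ has the kernel $e^{-ik\omega \cdot x}$ and is holomorphic in $k$. Put $c_{d}=(2\pi )^{1-d}/(2i)$. We use two standard properties of the free resolvent, see section 3.1 of \cite{DZ}:
\begin{equation}
\Vert G(k)\Vert \leq C/|k|\quad \text{for }\operatorname{Im}k\geq -1,\ |k|\geq 1,  \label{3.1}
\end{equation}
\begin{equation}
G(-k)-G(k)=c_{d}k^{d-2}E(k)E(\bar{k})^{\ast },\quad k\in \mathbb{C}.  \label{3.2}
\end{equation}
Let $k_{0}\geq 2$ be a sufficiently large number depending only on $d$, $R$ and $\Vert V\Vert _{\infty }$, and let
\begin{equation*}
\Pi =\{k:\operatorname{Im}k\geq -1,\ |k|\geq k_{0}\}.
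\end{equation*}
By (\ref{3.1}) and the Neumann series, the operator $T(k)=V(I+G(k)V)^{-1}$ is holomorphic on $\Pi $, and
\begin{equation}
\Vert T(k)\Vert \leq 2\Vert V\Vert _{\infty },\quad \Vert T(k)-V\Vert \leq C/|k|,\quad k\in \Pi .  \label{3.3}
\end{equation}
The scattering matrix is the following operator in $L^{2}(\mathbb{S}^{d-1})$:
\begin{equation}
S(k)=I+A(k),\quad A(k)=c_{d}k^{d-2}E(\bar{k})^{\ast }T(k)E(k),\quad k\in \Pi .  \label{3.4}
\end{equation}
The operator $A(k)$ is compact. For real $k$ we have $G(k)^{\ast }=G(-k)$ and $T-T^{\ast }=T^{\ast }(G^{\ast }-G)T$. Together with (\ref{3.2}) this gives $A+A^{\ast }=-A^{\ast }A$. Hence, $S(k)$ is unitary for real $k\in \Pi $.

Now let $k=i\kappa $ with $\kappa \geq k_{0}$. Put
\begin{equation*}
X=c_{d}k^{d-2}(I+G(k)V)^{-1}E(k),\quad Y=E(\bar{k})^{\ast }V.
\end{equation*}
Then $YX=A(k)$, and by (\ref{3.2}) $I+G(-k)V=(I+G(k)V)(I+XY)$. The kernels of $I+XY$ and $I+YX$ have equal dimensions. Also, restriction to $B$ identifies the solutions of (\ref{2.3}) with the kernel of $I+G(-k)V$. Therefore,
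\begin{equation}
m(\kappa )=\dim \ker (I+A(i\kappa )),\quad \kappa \geq k_{0}.  \label{3.5}
\end{equation}

\textbf{Lemma 1}. \emph{Let the real valued potential $V$ satisfy (\ref{2.1}). Then there exist numbers $a>0$ and $M>2$ with the following property. For every sufficiently large $r$ there is $\kappa \in \lbrack k_{0},Mr]$ such that at least $ar^{d-1}$ singular values of $A(i\kappa )$ are greater than or equal to $e^{ar}$.}

\subsection{The near forward amplitude and negative eigenvalues}

The next estimate is of the type used in dispersion relations at a fixed momentum transfer, see Khuri \cite{K}.

\textbf{Lemma 2}. \emph{For $\kappa \geq k_{0}$ the integral kernel of $A(i\kappa )$ satisfies}
\begin{equation}
|A(i\kappa )(\theta ,\omega )|\leq C\kappa ^{d-2}e^{\kappa R|\theta -\omega |},\quad \theta ,\omega \in \mathbb{S}^{d-1}.  \label{3.6}
\end{equation}

\textbf{Proof}. The operator $R_{0}(i\kappa )$ is the convolution with a positive function. The integral of this function over the hyperplane $\{z:z\cdot \omega =s\}$ is the one-dimensional Green function $e^{-\kappa |s|}/(2\kappa )$. Hence, the norm of the operator $G_{\omega }=e^{\kappa \omega \cdot x}G(i\kappa )e^{-\kappa \omega \cdot x}$ in $L^{\infty }(B)$ is at most
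\begin{equation*}
\int_{-2R}^{2R}\frac{e^{\kappa s-\kappa |s|}}{2\kappa }ds\leq \frac{2R}{\kappa }.
\end{equation*}
We may assume that $k_{0}\geq 4R\Vert V\Vert _{\infty }$. Then the equation $\mu _{\omega }+G_{\omega }V\mu _{\omega }=1$ has a solution with $|\mu _{\omega }|\leq 2$, and $(I+G(i\kappa )V)^{-1}e^{-\kappa \omega \cdot x}=e^{-\kappa \omega \cdot x}\mu _{\omega }$. Thus,
\begin{equation*}
A(i\kappa )(\theta ,\omega )=c_{d}(i\kappa )^{d-2}\int_{B}e^{\kappa (\theta -\omega )\cdot x}V(x)\mu _{\omega }(x)dx,
\end{equation*}
and (\ref{3.6}) follows. $\square $

\textbf{Lemma 3}. \emph{Let $K$ be a compact self-adjoint operator, and let $\nu $ be the number of its eigenvalues which are less than $-1$. Let $P_{1},\dots ,P_{L}$ be orthogonal projections with $P_{1}+\dots +P_{L}=I$ and $\Vert P_{j}KP_{j}\Vert \leq \beta $ for all $j$. Then at most $(L+1)\nu $ singular values of $K$ exceed $L(\beta +1)$.}

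\textbf{Proof}. Let $W$ be the span of the eigenvectors with eigenvalues less than $-1$. The quadratic form $h(g)=\langle (I+K)g,g\rangle $ is nonnegative on $W^{\perp }$. The vectors $g$ such that $P_{j}g\in W^{\perp }$ for all $j$ form a subspace of codimension at most $L\nu $. On this subspace the Cauchy-Schwarz inequality for $h$ gives
\begin{equation*}
\langle Kg,g\rangle \leq h(g)\leq L\sum_{j=1}^{L}h(P_{j}g)\leq L(\beta +1)\Vert g\Vert ^{2}.
\end{equation*}
By the min-max principle, at most $L\nu $ eigenvalues exceed $L(\beta +1)$. At most $\nu $ eigenvalues are less than $-L(\beta +1)$. $\square $

\subsection{Proof of (\protect\ref{2.4})}

Assume (\ref{2.2}), and let $(Jf)(x)=f(-x)$. For $\kappa \geq k_{0}$ the operator $T(i\kappa )$ is self-adjoint and commutes with $J$. Since $E(-i\kappa )=JE(i\kappa )$, formula (\ref{3.4}) becomes
\begin{equation*}
A(i\kappa )=\frac{i^{d-3}\kappa ^{d-2}}{2(2\pi )^{d-1}}E(i\kappa )^{\ast }JT(i\kappa )E(i\kappa ).
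\end{equation*}
The number $i^{d-3}$ is real, because $d$ is odd. Hence, $A(i\kappa )$ is self-adjoint. This is the only use of (\ref{2.2}). Let $\nu (\kappa )$ be the number of eigenvalues of $A(i\kappa )$ which are less than $-1$.

Let $a$ and $M$ be as in Lemma 1. Divide $\mathbb{S}^{d-1}$ into $L$ measurable sets of diameter at most $a/(2RM)$, and let $P_{j}$ be the operators of multiplication by their indicator functions. The number $L$ does not depend on $r$. For a large $r$ take $\kappa \leq Mr$ from Lemma 1. By Lemma 2
\begin{equation*}
\Vert P_{j}A(i\kappa )P_{j}\Vert \leq \beta :=C(Mr)^{d-2}e^{ar/2}.
\end{equation*}
If $r$ is large, then $L(\beta +1)<e^{ar}$. Thus, Lemmata 1 and 3 imply
\begin{equation}
\nu (\kappa )\geq \frac{a}{L+1}r^{d-1}.  \label{3.7}
\end{equation}

For $t\geq k_{0}$ let $\lambda _{1}(t)\leq \lambda _{2}(t)\leq \dots $ be the negative eigenvalues of $A(it)$, repeated according to multiplicity and completed by zeros if there are finitely many. By the min-max principle these functions are continuous. If $\nu (k_{0})<j\leq \nu (\kappa )$, then $\lambda _{j}(k_{0})\geq -1>\lambda _{j}(\kappa )$. Hence, $\lambda _{j}(t_{j})=-1$ for some $t_{j}\in \lbrack k_{0},\kappa ]$. By (\ref{3.5}) a given number $t$ occurs among the $t_{j}$ at most $m(t)$ times. Therefore,
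\begin{equation}
N_{a}(Mr)\geq \nu (\kappa )-\nu (k_{0})\geq \frac{a}{L+1}r^{d-1}-\nu (k_{0}).  \label{3.8}
\end{equation}
Since $\nu (k_{0})$ is finite and (\ref{3.8}) holds for all large $r$, we obtain (\ref{2.4}). $\square $

\textbf{Proof of Corollary 1}. We use the comparison method of \cite{LP}. Let $\sigma =\pm 1$ be the sign of $V$. Since $\iint |V(y+x)V(y-x)|dxdy>0$, we may assume, after a translation and an increase of $R$, that the even potential
\begin{equation*}
V_{e}(x)=\sigma \min (|V(x)|,|V(-x)|)
\end{equation*}
is nonzero. We mark the objects related to $V_{e}$ with the subscript $e$. The same $k_{0}$ serves for all potentials in $B$ bounded by $\Vert V\Vert _{\infty }$. Let $\kappa \geq k_{0}$ and $G=G(i\kappa )$. The derivative of $T(i\kappa )$ with respect to the potential, in the direction $U$, equals $(I+VG)^{-1}U(I+GV)^{-1}$. This operator has the sign of $U$. Integrating from $0$ to $V_{e}$ and from $V_{e}$ to $V$, we obtain $0\leq \sigma T_{e}(i\kappa )\leq \sigma T(i\kappa )$. Denote
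\begin{equation*}
Q=(\sigma T(i\kappa ))^{1/2},\quad Z(\kappa )=\sigma Q(G(-i\kappa )-G(i\kappa ))Q.
\end{equation*}
The operator $Z(\kappa )$ is compact, self-adjoint and norm continuous in $\kappa $. By (\ref{3.2}) and (\ref{3.4}), $Z(\kappa )$ and $A(i\kappa )$ are products of the same two operators in opposite orders. So they have the same nonzero eigenvalues with the same geometric multiplicities. In particular, $m(\kappa )=\dim \ker (I+Z(\kappa ))$. Since $Q_{e}^{2}\leq Q^{2}$, we have $Q_{e}=DQ$ for an operator $D$ with $\Vert D\Vert \leq 1$. Hence, $Z_{e}=DZD^{\ast }$. By the min-max principle, $Z(\kappa )$ has at least $\nu _{e}(\kappa )$ eigenvalues less than $-1$. It remains to apply (\ref{3.7}) to $V_{e}$ and to repeat the proof of (\ref{3.8}) with $Z(t)$ in place of $A(it)$. $\square $

\section{Proof of Lemma 1}

The trace norm and the Hilbert-Schmidt norm are denoted by $\Vert \cdot \Vert _{1}$ and $\Vert \cdot \Vert _{2}$. The $p$-th exterior power of an operator $K$ is denoted by $\Lambda ^{p}K$. For compact $K$ we have $\Vert \Lambda ^{p}K\Vert =s_{1}(K)\cdots s_{p}(K)$, and we set $\Vert \Lambda ^{0}K\Vert =1$. We use repeatedly that the logarithm of the norm of a holomorphic operator valued function is subharmonic. Throughout this section $r$ is sufficiently large.

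\medskip
\textbf{Step 1}. \emph{Upper bounds.} Estimates of this kind are standard in the theory of resonances, see \cite{DZ}. Clearly, $\Vert E(k)\Vert \leq Ce^{R|k|}$. Since $k_{0}$ is large, (\ref{3.3}) and (\ref{3.4}) give
\begin{equation}
\Vert A(k)\Vert \leq e^{3R|k|},\quad k\in \Pi .  \label{4.1}
\end{equation}
Let $\ell \geq 8R|k|$ be an integer. For $x\in B$
\begin{equation*}
\Big|e^{ik\omega \cdot x}-\sum_{n<\ell }\frac{(ik\omega \cdot x)^{n}}{n!}\Big|\leq \sum_{n\geq \ell }\Big(\frac{eR|k|}{n}\Big)^{n}\leq 2e^{-\ell }.
\end{equation*}
The restrictions to $\mathbb{S}^{d-1}$ of polynomials of degree less than $\ell $ form a space of dimension at most $2\ell ^{d-1}$. Hence, $s_{j}(E(k))\leq Ce^{-\ell }$ for $j>2\ell ^{d-1}$. For $k\in \Pi $ and $\ell \geq 8R|k|$ this leads to
\begin{equation}
s_{j}(A(k))\leq C|k|^{d-2}e^{R|k|-\ell }\leq e^{-\ell /2},\quad j>2\ell ^{d-1}.  \label{4.2}
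\end{equation}
Applying (\ref{4.2}) with $\ell ,\ell +1,\dots $, we also obtain
\begin{equation}
\sum_{j>2\ell ^{d-1}}s_{j}(A(k))\leq \sum_{n\geq \ell }2(n+1)^{d-1}e^{-n/2}\leq Ce^{-\ell /4}.  \label{4.3}
\end{equation}

Near the real axis the operator $A(k)$ is small. Indeed, by (\ref{3.1}) and (\ref{3.2})
\begin{equation}
\Vert E(t)\Vert ^{2}\leq C|t|^{1-d},\quad t\in \mathbb{R},\ |t|\geq 1.  \label{4.4}
\end{equation}
Expanding $e^{-\tau \omega \cdot x}$ in the monomials $\omega ^{\alpha }x^{\alpha }$, we get $\Vert E(t+i\tau )\Vert \leq e^{dR|\tau |}\Vert E(t)\Vert $. Together with (\ref{3.3}), (\ref{3.4}) and (\ref{4.3}) this implies
\begin{equation}
\Vert A(k)\Vert \leq C|k|^{-1},\quad \Vert A(k)\Vert _{1}\leq C|k|^{d-2}\quad \text{for }k\in \Pi ,\ |\operatorname{Im}k|\leq 1.  \label{4.5}
\end{equation}

\medskip
\textbf{Step 2}. \emph{A lower bound at real frequencies.} We show that there is a number $b\in (0,1)$ such that
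\begin{equation}
s_{j}(A(r))\geq b/r\quad \text{for }1\leq j\leq br^{d-1}.  \label{4.6}
\end{equation}
Consider the Born approximation $A_{0}(r)=c_{d}r^{d-2}E(r)^{\ast }VE(r)$. Its kernel is $c_{d}r^{d-2}\widehat{V}(r(\theta -\omega ))$, where $\widehat{V}(\xi )=\int e^{-i\xi \cdot x}V(x)dx$. By (\ref{3.3}) and (\ref{4.4})
\begin{equation}
\Vert A_{0}(r)\Vert \leq Cr^{-1},\quad \Vert A(r)-A_{0}(r)\Vert \leq Cr^{-2}.  \label{4.7}
\end{equation}
Estimates (\ref{4.2}) and (\ref{4.3}) hold for $A_{0}(r)$ as well, with the same proof. Parametrize the hemisphere $\theta \cdot \omega >0$ as
\begin{equation*}
\theta =\xi /r+\sqrt{1-|\xi |^{2}/r^{2}}\,\omega ,\quad \xi \in \omega ^{\perp },\ |\xi |<r.
\end{equation*}
Then $d\theta \geq r^{1-d}d\xi $, and $r(\theta -\omega )\rightarrow \xi $ as $r\rightarrow \infty $. By the Fatou lemma
\begin{equation}
\liminf_{r\rightarrow \infty }r^{3-d}\Vert A_{0}(r)\Vert _{2}^{2}\geq |c_{d}|^{2}\int_{\mathbb{S}^{d-1}}\int_{\omega ^{\perp }}|\widehat{V}(\xi )|^{2}d\xi d\omega >0.  \label{4.8}
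\end{equation}
Up to a constant factor, this integral is the squared $L^{2}$ norm of the X-ray transform of $V$. It is positive, since $\widehat{V}$ is continuous and not identically zero. On the other hand, if fewer than $br^{d-1}$ singular values of $A_{0}(r)$ are greater than or equal to $2b/r$, then (\ref{4.3}) and (\ref{4.7}) give
\begin{equation*}
\Vert A_{0}(r)\Vert _{2}^{2}\leq C(b+b^{2})r^{d-3}+Ce^{-2Rr},
\end{equation*}
with $C$ independent of $b$. For a small fixed $b$ and all large $r$ this is incompatible with (\ref{4.8}). Now (\ref{4.6}) follows from the second estimate in (\ref{4.7}).

\medskip
\textbf{Step 3}. \emph{Growth in the upper half plane.} Denote
\begin{equation*}
\Phi (k)=\sum_{j\geq 1}\log (1+s_{j}(A(k))).
\end{equation*}
Let $k_{\ast }$ be a point at which $\Phi $ attains its maximum over the half circle $|k|=2r$, $\operatorname{Im}k\geq 0$. We prove that there is a number $c_{1}>0$ independent of $r$ such that
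\begin{equation}
\Phi (k_{\ast })\geq c_{1}r^{d}.  \label{4.9}
\end{equation}

Let $p=\lfloor br^{d-1}\rfloor $. We want to apply the three circles theorem to $\Lambda ^{p}A(k)$. However, the continuation of this function to the lower half plane may have poles. We remove them with the help of the function
\begin{equation*}
F(k)=\det S(k)\,\Lambda ^{p}\big(S(k)^{-1}A(k)\big).
\end{equation*}
By the analytic Fredholm theorem, $F$ is holomorphic in $\Pi $ outside of a discrete set. For an invertible matrix $S$ of size at least $p$, the number $|\det S|\,\Vert \Lambda ^{p}S^{-1}\Vert $ is the product of all its singular values except for the $p$ smallest ones. Also, $s_{j}(I+A)\leq 1+s_{j}(A)$. Approximating $A(k)$ in the trace norm by operators of finite rank, we obtain
\begin{equation}
\log \Vert F(k)\Vert \leq \Phi (k)+\log \Vert \Lambda ^{p}A(k)\Vert \leq 2\Phi (k).  \label{4.10}
\end{equation}
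In particular, the singularities of $F$ are removable.

Fix $\varepsilon \in (0,1/2)$ so small that the integer $\ell =\lceil 8R\varepsilon r\rceil $ satisfies $16\ell ^{d-1}\leq p$ for all large $r$. In a neighborhood of the annulus $\varepsilon r\leq |k|\leq 2r$ define
\begin{equation*}
w(k)=
\begin{cases}
\log \Vert \Lambda ^{p}A(k)\Vert , & \operatorname{Im}k\geq 0, \\
\log \Vert F(\bar{k})\Vert +r^{d-3/2}|\operatorname{Im}k|, & \operatorname{Im}k<0.
\end{cases}
\end{equation*}
This function is subharmonic for $\operatorname{Im}k\neq 0$. We check that it is also subharmonic across the real axis. For $|\operatorname{Im}k|\leq 1$ and $\varepsilon r/2\leq |k|\leq 3r$, by (\ref{4.5}) the operator $S(k)$ is invertible and $\log \det S(k)=\operatorname{tr}\log (I+A(k))$ is a holomorphic function bounded by $Cr^{d-2}$. In this region, the unitarity on the real axis implies $S(\bar{k})^{\ast }=S(k)^{-1}$. Hence,
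\begin{equation}
\big(S(\bar{k})^{-1}A(\bar{k})\big)^{\ast }=-A(k),\quad \Vert F(\bar{k})\Vert =|\det S(k)|^{-1}\Vert \Lambda ^{p}A(k)\Vert .  \label{4.11}
\end{equation}
Consider the harmonic function
\begin{equation*}
\psi (k)=-\log |\det S(k)|-r^{d-3/2}\operatorname{Im}k.
\end{equation*}
It vanishes for real $k$. By the Cauchy estimate, the gradient of its first term is at most $Cr^{d-2}$ near the annulus for $|\operatorname{Im}k|\leq 1/2$. So $\psi $ has the sign of $-\operatorname{Im}k$ there. Thus, by (\ref{4.11})
\begin{equation*}
w(k)=\log \Vert \Lambda ^{p}A(k)\Vert +\max (\psi (k),0)\quad \text{for }|\operatorname{Im}k|<1/2,
\end{equation*}
which is a subharmonic function.

We now estimate $w$ on three circles. Let $|k|=\varepsilon r$ and $\operatorname{Im}k\geq 0$. By (\ref{4.1}), $\log s_{j}(A(k))\leq \ell /2$ and $\log (1+s_{j}(A(k)))\leq \ell $ for all $j$. We use these bounds for $j\leq 2\ell ^{d-1}$, and we use (\ref{4.2}) and (\ref{4.3}) for the remaining $j$. This gives
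\begin{equation*}
\Phi (k)+\log \Vert \Lambda ^{p}A(k)\Vert \leq 2\ell ^{d}+C+\ell ^{d}-(p-2\ell ^{d-1})\frac{\ell }{2}\leq C-\frac{p\ell }{4}.
\end{equation*}
Since $p\ell /4\geq 2R\varepsilon r(br^{d-1}-1)$, it follows from (\ref{4.10}) that
\begin{equation*}
\max_{|k|=\varepsilon r}w\leq -bR\varepsilon r^{d},\qquad \max_{|k|=2r}w\leq 2\Phi (k_{\ast })+2r^{d-1/2}.
\end{equation*}
At the point $k=r$ estimate (\ref{4.6}) gives $w(r)\geq p\log (b/r)\geq -Cr^{d-1}\log r$. Let $\gamma =\log (1/\varepsilon )/\log (2/\varepsilon )\in (0,1)$. By the three circles theorem for subharmonic functions
\begin{equation*}
-Cr^{d-1}\log r\leq -(1-\gamma )bR\varepsilon r^{d}+2\gamma \big(\Phi (k_{\ast })+r^{d-1/2}\big).
\end{equation*}
Since $\gamma $ does not depend on $r$, this proves (\ref{4.9}).

\medskip
\textbf{Step 4}. \emph{Passage to the imaginary axis.} Let $n=2\lceil 16Rr\rceil ^{d-1}$, so that $n\leq c_{2}r^{d-1}$ with $c_{2}=c_{2}(d,R)$. Denote $\log ^{+}s=\max (\log s,0)$ and
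\begin{equation*}
v(k)=\sum_{j=1}^{n}\log ^{+}s_{j}(A(k))=\max_{0\leq j\leq n}\log \Vert \Lambda ^{j}A(k)\Vert .
\end{equation*}
This function is nonnegative, continuous and subharmonic. By (\ref{4.3}) we have $\Phi (k_{\ast })\leq v(k_{\ast })+n\log 2+C$. Hence, by (\ref{4.9})
\begin{equation}
v(k_{\ast })\geq c_{1}r^{d}/2.  \label{4.12}
\end{equation}
The kernels of $A(-\bar{k})$ and $A(k)$ are complex conjugate. So we may assume that $\operatorname{Re}k_{\ast }\geq 0$.

For a number $M>2$ consider the region
\begin{equation*}
\Omega =\{k:\operatorname{Re}k\geq 0,\ \operatorname{Im}k\geq 0,\ k_{0}\leq |k|\leq Mr\}.
\end{equation*}
Let $\kappa $ be a point at which $v(it)$ attains its maximum over $t\in \lbrack k_{0},Mr]$. On the real part of $\partial \Omega $ we have $v\leq n\log 2$, since $S(k)$ is unitary. By (\ref{4.1}), $v\leq 3Rk_{0}n$ on the inner arc and $v\leq 3RMrn$ on the outer arc. The harmonic function $H(k)=\operatorname{Re}\big((e^{-i\pi /4}k)^{3/2}\big)$ satisfies $|k|^{3/2}/3\leq H(k)\leq |k|^{3/2}$ in $\Omega $. Thus, the maximum principle gives
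\begin{equation*}
v(k)\leq v(i\kappa )+(\log 2+3Rk_{0})n+9Rn(Mr)^{-1/2}H(k),\quad k\in \Omega .
\end{equation*}
At $k=k_{\ast }$ the last term does not exceed $27Rc_{2}M^{-1/2}r^{d}$. Fix $M$ so large that $27Rc_{2}M^{-1/2}\leq c_{1}/8$. Then (\ref{4.12}) implies
\begin{equation}
v(i\kappa )\geq c_{1}r^{d}/4.  \label{4.13}
\end{equation}

Finally, put
\begin{equation*}
a=\min \Big(\frac{c_{1}}{8c_{2}},\frac{c_{1}}{24RM}\Big),
\end{equation*}
and let $q$ be the number of singular values of $A(i\kappa )$ which are greater than or equal to $e^{ar}$. By (\ref{4.1}) and (\ref{4.13})
\begin{equation*}
c_{1}r^{d}/4\leq 3RMrq+nar\leq 3RMrq+c_{1}r^{d}/8.
\end{equation*}
Hence, $q\geq ar^{d-1}$. $\square $

\end{document}
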